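\documentclass[11pt]{article}
\usepackage[a4paper,body={160mm,235mm},centering]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\m}{\mathcal}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}

\title{\bf Sharp differentiability of backward stochastic differential equations in Hilbert spaces with jointly monotone generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

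\begin{document}
\maketitle

\begin{abstract}
We prove that the solution of a backward stochastic differential equation in a Hilbert space is differentiable with respect to its data under a one-sided inequality and local bounds on the derivative of the generator. The generator may grow arbitrarily fast in $y$ and need not be Lipschitz in $z$. Under the assumptions of Briand and Confortola we obtain the optimal integrability exponents. The result is applied to nonlinear Kolmogorov equations and to control problems with unbounded drift and discount.
\end{abstract}

\section{Introduction}

Let $W$ be a cylindrical Wiener process in a Hilbert space $\Xi$. This paper deals with the backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T\psi(s,X_s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s,\qquad 0\le t\le T,
\end{equation}
where $Y$ has values in a Hilbert space $K$ and $Z$ in the space $L_2(\Xi,K)$ of Hilbert--Schmidt operators. The data are the terminal value $\xi$ and a process $X$ in a Hilbert space $H$. In the Markovian case $\xi=\phi(X_T)$ and
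\begin{equation}\label{sde}
dX_s=AX_s\,ds+F(s,X_s)\,ds+G(s,X_s)\,dW_s,\quad s\in[t,T],\qquad X_t=x .
\end{equation}
We ask for which generators $\psi$, and between which spaces, the map $\Phi:(X,\xi)\mapsto(Y,Z)$ is differentiable.

For Lipschitz generators this question was treated by Pardoux and Peng \cite{PP92} and, in infinite dimension, by Fuhrman and Tessitore \cite{FT}. Our starting point is the theorem of Briand and Confortola \cite[Proposition 3.3]{BC}. They take $\psi$ of class $\m G^1$ (see Section \ref{sec-not}), with $\psi(\cdot,0,0,0)$ integrable, and assume that
\begin{equation}\label{old}
\begin{gathered}
\<y-y',\psi(s,x,y,z)-\psi(s,x,y',z)\>\le\mu|y-y'|^2,\qquad |\nabla_z\psi|\le L,\\
|\nabla_x\psi|+|\nabla_y\psi|\le q(s)+c\,(|x|^m+|y|^n+|z|^2),\qquad q\in L^1(0,T).
\end{gathered}
\end{equation}
Let $\m X^p=\m S^{p(m+1)}\times L^p$ and $\m K^p=\m S^p\times\m M^p$ be the usual spaces of data and of solutions, and put
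\[
p_*=\max(2,n)+\frac1{m+1},\qquad p_{**}=p_*+\max(np_*,2).
\]
They prove that $\Phi$ is continuous from $\m X^p$ to $\m K^{p/p_*}$ for $p>p_*$, and of class $\m G^1$ from $\m X^p$ to $\m K^{p/p_{**}}$ for $p>p_{**}$. Our main result, Theorem \ref{main}, and its Markovian version, Theorem \ref{fb}, improve on this in four ways.

\begin{enumerate}
\item \emph{Optimal exponents.} Under \eqref{old}, for every $p>1$, $\Phi$ is continuous from $\m X^p$ to $\m K^p$, and it is $\m G^1$ in $\xi$ from $L^p$ to $\m K^p$. For every $p>p_*$ it is $\m G^1$ from $\m X^p$ to $\m K^{p/p_*}$. The exponent $p/p_*$ cannot be increased, and differentiability can fail for every $p\in(1,p_*)$.

\item \emph{No Lipschitz condition in $z$.} The first line of \eqref{old} is replaced by the joint monotonicity condition
\begin{equation}\label{joint}
\<y-y',\psi(s,x,y,z)-\psi(s,x,y',z')\>\le\mu|y-y'|^2+\frac\theta2|z-z'|^2,\qquad 0<\theta<1 .
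\end{equation}
This allows, for instance, a growth like $|z|^2/\log|z|$, even for systems with unbounded terminal values. The thresholds $1$ and $p_*$ are then multiplied by $1+\theta$. For $p<1+\theta$ there may be no solution.

\item \emph{No polynomial growth.} The growth of $\nabla_y\psi$ in $(x,y)$ is unrestricted. The derivative $\nabla_x\psi$ may also grow faster than any polynomial if the dissipation in $y$ compensates for it. In this last case $Y$ is differentiable as before, and $Z$ is differentiable in probability.

\item \emph{The exact role of $|z|^2$.} We keep a bound on $\nabla_x\psi$ and $\nabla_y\psi$ which is local in $(x,y)$ and quadratic in $z$. A counterexample shows that $|z|^2$ cannot be replaced even by $|z|^2\log|z|$. In the Markovian case with $\dim K<\infty$, however, a bound on bounded sets is enough.
\end{enumerate}

Let us compare this with later work. Lionnet, dos Reis and Szpruch \cite{LRS} prove differentiability for finite dimensional monotone generators which are Lipschitz in $(x,z)$ and whose $y$-derivative has polynomial growth. Differentiability, classical or in Malliavin's sense, is also known for real valued equations with quadratic or locally Lipschitz generators, when the terminal value is bounded \cite{AIR,BDMS,BC2,GS} or the forward noise is additive \cite{MR}. These scalar results neither contain ours nor follow from them. Concerning existence, the $L^p$ theory of \cite{BDHPS} has been extended to unbounded random coefficients, see \cite{PR} and the recent paper of Zhang, Li, Hu and Fan \cite{ZLHF}. There a negative monotonicity coefficient may already offset a large Lipschitz coefficient in $z$. These coefficients do not depend on $(y,z)$, so the growth in $z$ remains linear. Condition \eqref{joint} is a backward analogue of the monotonicity condition of Krylov and Rozovskii \cite{KR}, and we prove the existence theorem that it requires.

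In \cite{BC} the linearization error is estimated in $L^\rho$ by H\"older's inequality, which is the source of both the polynomial bounds and the loss of integrability. We show that this error need only tend to zero in probability, because the solutions inherit uniform integrability from the data. The idea of working in probability was used for forward equations with superlinear drift by Imkeller, dos Reis and Salkeld \cite{IRS}. For a backward equation stopping creates a new terminal value, and uniform integrability is what controls it.

As an application we obtain a unique mild solution of the Kolmogorov equation
\begin{equation}\label{pde}
\partial_tu+\m L_tu+\psi\big(t,x,u,\nabla_xu\,G(t,x)\big)=0,\qquad u(T,\cdot)=\phi,
\end{equation}
where $\m L_t$ is the generator of \eqref{sde}, with no growth condition on $\psi$ in $u$. We also construct optimal feedbacks when the controlled drift, which is bounded in \cite{BC}, is unbounded and is offset by the discount. Control problems with unbounded coefficients and discount go back to Krylov \cite[Chapter 6]{Kr}.

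Section \ref{sec-not} fixes the notations. Section \ref{sec-diff} contains the main theorem and the counterexamples. The forward-backward system is studied in Section \ref{sec-fb}, and the applications in Section \ref{sec-pde}.

\section{Notations}\label{sec-not}

\subsection{Vector spaces and stochastic processes}

The Hilbert spaces $\Xi,H,K$ are real and separable. We write $v=(x,y,z)$ for points and $\dot v=(\dot x,\dot y,\dot z)$ for directions in $E=H\times K\times L_2(\Xi,K)$. Derivatives carry the operator norm, and $L_2(\Xi,\R)$ is identified with $\Xi$. The filtration $(\m F_t)$ is the augmented filtration of $W$, ``a.e.'' refers to $\P\otimes ds$, and $\|\cdot\|_p$ is the norm of $L^p=L^p(\Omega,\m F_T,\P)$. For a process $U$ we set
\[
|U|_1=\int_0^T|U_s|\,ds,\qquad |U|_2=\Big(\int_0^T|U_s|^2ds\Big)^{1/2},\qquad |U|_\infty=\sup_{s\le T}|U_s| .
\]
The space $\m S^p$ consists of the continuous adapted processes for which $\|U\|_{\infty,p}=\|\,|U|_\infty\|_p$ is finite, and $\m M^p$ of the predictable $L_2(\Xi,K)$-valued processes for which $\|V\|_{2,p}=\|\,|V|_2\|_p$ is finite. We denote by $\m M^0$ the complete metric space of predictable $V$ with $|V|_2<\infty$ a.s., in which $V^j\to V$ means $|V^j-V|_2\to0$ in probability. Finally,
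\[
\m K^p=\m S^p(K)\times\m M^p,\qquad \m X^p=\m S^{p(m+1)}(H)\times L^p(\Omega;K).
\]
We abbreviate ``uniformly integrable'' to u.i.

\subsection{The class $\m G$}

Following \cite{FT}, a map $f$ between Banach spaces is of class $\m G^1$ if it is continuous and G\^ateaux differentiable, and $x\mapsto\nabla f(x)h$ is continuous for each $h$. The class $\m G^{0,1}$ is defined likewise for maps $f(t,x)$, with differentiability in $x$ and continuity in $(t,x)$. For $f\in\m G^1$ the map $(x,h)\mapsto\nabla f(x)h$ is jointly continuous, the chain rule holds, and
\[
f(x+h)-f(x)=\int_0^1\nabla f(x+\alpha h)h\,d\alpha;
\]
see \cite[Section 2]{FT}. By this formula, $\m G^1(E,K)$ is the class called $\m G^{1,1,1}$ in \cite{BC}.

\section{Differentiability of BSDEs}\label{sec-diff}

Let $\psi:[0,T]\times E\to K$ be Borel. We fix constants $\mu,b,c,m,n\ge0$ and $\theta\in(0,1)$ and a nonnegative $q\in L^1(0,T)$, and we put
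\[
Q(y,z)=\mu|y|^2+\frac\theta2|z|^2,\qquad w(v)=1+|x|^m+|y|^n,\qquad \ell(s,v)=q(s)w(v)+c|z|^2 .
\]

\begin{hypothesis}\label{h1}
For every $s\in[0,T]$:
\begin{description}
\item[(i)] $\psi(s,\cdot)\in\m G^1(E,K)$ and $|\psi(s,x,0,0)|\le q(s)(1+|x|^{m+1})$;
\item[(ii)] $|\nabla_x\psi(s,v)|+|\nabla_y\psi(s,v)|\le q_R(s)$ for $|x|,|y|,|z|\le R$, where $q_R\in L^1(0,T)$ for each $R$;
\item[(iii)] for all $v,\dot v\in E$ such that $|\dot y|\ge b\,w(v)|\dot x|$,
\[
\<\dot y,\nabla\psi(s,v)\dot v\>\le Q(\dot y,\dot z)+\ell(s,v)|\dot x||\dot y| .
\]
\end{description}
\end{hypothesis}

For general data we also need a stronger form of (ii).

\begin{hypothesis}\label{h2}
For each $R$ there are $q_R\in L^1(0,T)$ and $c_R\ge 0$ such that
\[
|\nabla_x\psi(s,v)|+|\nabla_y\psi(s,v)|\le q_R(s)+c_R|z|^2\qquad\text{for }|x|,|y|\le R\text{ and all }s,z.
\]
\end{hypothesis}

In the estimates of this section, $C$ depends only on $p,T,\mu,\theta,b,c,m,n$ and $\int_0^Tq$. It never depends on $q_R$ or $c_R$. All the results remain valid, with the same proofs, on subintervals of $[0,T]$.

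\begin{remark}\label{contains}
The assumptions \eqref{old} of \cite{BC} imply Hypothesis \ref{h2}. They also imply Hypothesis \ref{h1} with $b=0$, the same $m,n$, and \emph{every} $\theta\in(0,1)$: enlarge $q$ and replace $\mu$ by $\mu^++L^2/(2\theta)$.
\end{remark}

We record three consequences of (iii). Let $v,v'\in E$, let $\nu$ be a probability on $[0,1]$, and set $\m A\dot v=\int\nabla\psi(s,v+\alpha(v'-v))\dot v\,\nu(d\alpha)$. On a segment, $w$ and $\ell$ are bounded by the sum of their values at the ends. Hence
\begin{equation}\label{mean}
\<\dot y,\m A\dot v\>\le Q(\dot y,\dot z)+\big(\ell(s,v)+\ell(s,v')\big)|\dot x||\dot y|\qquad\text{if }|\dot y|\ge b\big(w(v)+w(v')\big)|\dot x| .
\end{equation}
With $x=x'$, $\dot v=v'-v$ and $\nu$ the Lebesgue measure, this gives \eqref{joint}. Finally, taking $\dot x=0$ in (iii) and optimizing over the length of $\dot y$ gives
\begin{equation}\label{dz}
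|\nabla_z\psi|^2\le2\theta\,(\mu+|\nabla_y\psi|).
\end{equation}

\begin{example}\label{ex}
The following generators satisfy Hypotheses \ref{h1} and \ref{h2} but not \eqref{old}.

(a) Let $\psi(x,y)=-e^{\chi(x)+|y|^2}y$, where $\chi\in\m G^1(H,\R)$ and $|\nabla\chi|\le b$. Then
\[
\<\dot y,\nabla\psi(v)\dot v\>\le e^{\chi(x)+|y|^2}|\dot y|\,\big(b|y||\dot x|-|\dot y|\big),
\]
so (iii) holds with $n=1$.

(b) Let $K=\R$, $\m U_0=\{(\beta,a)\in\Xi\times[0,\infty):|\beta|^2\le2\theta a\}$, and
\[
l_0(\beta,a)=|\beta|^2+a\log a-a+1,\qquad \psi_0(y,z)=\inf_{(\beta,a)\in\m U_0}\{l_0(\beta,a)+\<z,\beta\>-ay\}.
\]
The set $\m U_0$ is closed and convex, and $l_0$ is superlinear and strongly convex on bounded sets. So there is a unique minimizer $(\beta^*,a^*)$, it is continuous in $(y,z)$, and $\psi_0$ is $C^1$ with $\nabla_y\psi_0=-a^*$ and $\nabla_z\psi_0=\beta^*$. The constraint gives $-a^*\dot y^2+\dot y\<\beta^*,\dot z\>\le\frac\theta2|\dot z|^2$, which is (iii) with $b=0$. Comparison with the point $(0,1)$ gives $a^*\le e^{R+2}+R+|z|^2/4$ for $|y|\le R$, which is Hypothesis \ref{h2}. We have $\psi_0(y,0)=1-e^y$. Choosing $\beta=-\delta z/\log|z|$ and $a=|\beta|^2/(2\theta)$, with $\delta>0$ small, we also get $\psi_0(0,z)\le-\delta|z|^2/(2\log|z|)$ for large $|z|$.

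Systems are obtained by taking $\psi_0(y^i,z^i)$ as $i$-th component and adding any $C^1$ Lipschitz coupling, at the price of an arbitrarily small increase of $\theta$.
\end{example}

\subsection{A priori estimates}

We call $(U,V)$ a \emph{pair with drift $g$} if $U$ is continuous and adapted, $V\in\m M^0$, $g$ is predictable with $|g|_1<\infty$ a.s., and $dU_s=-g_s\,ds+V_s\,dW_s$. Let $\gamma\ge0$ be continuous and adapted, and let $f\ge0$ be predictable with $|f|_1<\infty$ a.s. The pair is \emph{of type $(\gamma,f)$} if
\[
\<U_s,g_s\>\le Q(U_s,V_s)+f_s|U_s|\qquad\text{a.e. on }\{|U_s|\ge\gamma_s\}.
\]
We then write $\eta=|U_T|+|\gamma|_\infty+|f|_1$. For $\gamma=0$ the next estimate is essentially known, see \cite{BDHPS,PR}.

\begin{lemma}\label{apriori}
Let $p>1+\theta$ and let $(U,V)$ be of type $(\gamma,f)$ with $U\in\m S^p$. For every stopping time $\tau\le T$ and every $B\in\m F_\tau$,
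\[
\E\Big[\ind_B\sup_{s\ge\tau}|U_s|^p\Big]\le C\,\E[\ind_B\eta^p].
\]
If $\gamma=0$, the same bound holds for $\E\big[\ind_B(\int_\tau^T|V_s|^2ds)^{p/2}\big]$.
\end{lemma}

\begin{proof}
We may assume $\ind_B\eta\in L^p$. Put $a=1+\theta$ and $S=\ind_B\sup_{s\ge\tau}|U_s|$. Fix $t\le T$ and $\delta>0$, and let
\[
\sigma=\inf\{s\ge t\vee\tau:|U_s|\le\gamma_s+\delta\}\wedge T .
\]
Between $t\vee\tau$ and $\sigma$ the process $U$ stays away from $0$. By It\^o's formula, the $ds$-term of $e^{a\mu s}|U_s|^a$ on this interval is
\[
ae^{a\mu s}|U|^{a-2}\Big(\mu|U|^2-\<U,g\>+\frac12|V|^2-\frac{2-a}2\,\frac{|V^*U|^2}{|U|^2}\Big)\ge-ae^{a\mu s}|U|^{a-1}f,
\]
because $|V^*U|\le|V||U|$ and $a-1=\theta$. Moreover $|U_\sigma|\le\eta+\delta$. We localize the martingale part, take conditional expectations and let $\delta\to0$. This gives
\[
\ind_B|U_{t\vee\tau}|^a\le e^{a\mu T}\,\E\big[\ind_B\eta^a+aS^{a-1}\eta\,\big|\,\m F_{t\vee\tau}\big].
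\]
Doob's inequality in $L^{p/a}$ and H\"older's inequality yield $\|S\|_p^a\le C(\|\ind_B\eta\|_p^a+\|S\|_p^{a-1}\|\ind_B\eta\|_p)$. As $\|S\|_p<\infty$, the first claim follows from Young's inequality.

Now let $\gamma=0$. Put $\tau_j=\inf\{t\ge\tau:\int_\tau^t|V|^2ds\ge j\}\wedge T$ and $I_j=\ind_B(\int_\tau^{\tau_j}|V|^2ds)^{1/2}$. It\^o's formula for $|U|^2$ gives
\[
(1-\theta)I_j^2\le(1+2\mu T)S^2+2S\eta+2\Big|\ind_B\int_\tau^{\tau_j}\<U_s,V_s\,dW_s\>\Big| .
\]
By the Burkholder--Davis--Gundy inequality and the first claim,
\[
\E[I_j^p]\le C\E[\ind_B\eta^p]+C\E[(SI_j)^{p/2}]\le C\E[\ind_B\eta^p]+\tfrac12\E[I_j^p].
\]
It remains to let $j\to\infty$.
\end{proof}

\begin{lemma}\label{ui}
Let $p>1+\theta$ and let $(U^j,V^j)$ be of type $(\gamma^j,f^j)$ with $U^j\in\m S^p$. If $(\eta_j^p)$ is u.i., then so is $(|U^j|_\infty^p)$. If in addition all $\gamma^j$ vanish, then so is $(|V^j|_2^p)$.
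\end{lemma}

\begin{proof}
Apply Lemma \ref{apriori} with $\tau=\inf\{t:|U^j_t|\ge R\}\wedge T$ and $B=\{|U^j|_\infty\ge R\}\in\m F_\tau$. On $B$ the supremum of $|U^j|$ is attained in $[\tau,T]$, so $\E[\ind_B|U^j|_\infty^p]\le C\E[\ind_B\eta_j^p]$. Since $\P(B)\le CR^{-p}\E[\eta_j^p]$, the right-hand side tends to $0$ as $R\to\infty$, uniformly in $j$.

For $V^j$ take $\tau=\inf\{t:\int_0^t|V^j|^2ds\ge R^2\}\wedge T$ and $B=\{|V^j|_2\ge R\}$. On $\{|V^j|_2\ge2R\}$ we have $|V^j|_2^2\le\frac43\int_\tau^T|V^j|^2ds$, and we conclude in the same way.
\end{proof}

In the next lemma the errors $e^j$ need not have any moment.

\begin{lemma}\label{stab}
Let $p>1+\theta$, let $(U^j,V^j)$ be of type $(0,e^j)$, and assume that $(|U^j|_\infty^p)$ is u.i.
\begin{description}
\item[(a)] If $(|e^j|_1)$ is bounded in probability, so is $(|V^j|_2)$.
\item[(b)] If $|U^j_T|+|e^j|_1\to0$ in probability, then $(U^j,V^j)\to0$ in $\m S^p\times\m M^0$.
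\end{description}
\end{lemma}

\begin{proof}
For $M>0$ let $\tau_j=\inf\{t:\int_0^te^j_s\,ds\ge M\}\wedge T$. The stopped pair $(U^j_{\cdot\wedge\tau_j},V^j\ind_{[0,\tau_j]})$ is of type $(0,e^j\ind_{[0,\tau_j]})$, and it equals $(U^j,V^j)$ on $\{|e^j|_1<M\}$. By Lemma \ref{apriori},
\[
\E\big[\ind_{\{|e^j|_1<M\}}(|U^j|_\infty^p+|V^j|_2^p)\big]\le C\,\E\big[|U^j_{\tau_j}|^p+(|e^j|_1\wedge M)^p\big].
\]
The right-hand side is bounded in $j$ for each $M$, which proves (a). For (b) take $M=1$. Then $\P(\tau_j<T)\to0$, so the u.i. sequence $|U^j_{\tau_j}|^p$ tends to $0$ in probability, and the right-hand side tends to $0$. Thus $|U^j|_\infty+|V^j|_2\to0$ in probability, and Vitali's theorem finishes the proof.
\end{proof}

\subsection{Existence and continuity}

The following result will be applied both to \eqref{bsde} and to its linearization.

\begin{proposition}\label{exist}
Let $p>1+\theta$, and let $g(\omega,s,y,z)$ be predictable in $(\omega,s)$ and continuous in $(y,z)$. Assume that
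\begin{description}
\item[(E1)] $\<y-y',g(s,y,z)-g(s,y',z')\>\le Q(y-y',z-z')$;
\item[(E2)] for each $R$, the process $\kappa_R(s)=\sup_{|y|\le R}|g(s,y,0)|$ satisfies $|\kappa_R|_1<\infty$ a.s.;
\item[(E3)] $\<y,g(s,y,z)\>\le Q(y,z)+f_s|y|$ for $|y|\ge\gamma_s$, where $\gamma,f$ are as above.
\end{description}
If $\eta=|\xi|+|\gamma|_\infty+|f|_1\in L^p$, then the BSDE with generator $g$ and terminal value $\xi$ has a unique solution in $\m S^p\times\m M^0$, and $\|Y\|_{\infty,p}\le C\|\eta\|_p$. If $\gamma=0$, then also $\|Z\|_{2,p}\le C\|\eta\|_p$.
\end{proposition}

\begin{proof}
A solution is of type $(\gamma,f)$, and the difference of two solutions is of type $(0,0)$. So Lemma \ref{apriori} gives the estimates and uniqueness. Applying (E1) with $z'=0$ and $y'=y+ae$, where $a>0$ and $e$ runs over unit vectors, we get
\begin{equation}\label{growth}
|g(s,y,z)|\le\kappa_{R+a}(s)+\mu a+\frac{|z|^2}{2a}\qquad\text{for }|y|\le R,\ a>0 .
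\end{equation}
Let $R_j=\sqrt{C_2}\,(1+T)j$, where $C_2$ is the constant of Lemma \ref{apriori} for the exponent $2$.

\smallskip
\emph{Step 1.} Suppose that $|\xi|\le j$, that $|g(s,0,0)|\le j$, and that $g$ is bounded on $\{|y|\le R_j\}$, uniformly in $(\omega,s,z)$. As in \cite{PR99} we use the Yosida approximation in $y$. The point here is that it regularizes in $z$ as well.

Put $k=g-\mu y$. For $\ep>0$ the map $y\mapsto y-\ep k(s,y,z)$ is continuous and strongly monotone, hence bijective by Minty's theorem \cite{Mi}. Let $J_\ep(s,\cdot,z)$ be its inverse. It is predictable, because $|y'-J_\ep(s,y,z)|\le|y'-\ep k(s,y',z)-y|$ allows us to approximate it by measurable choices of $y'$ in a countable dense set. Define
\[
k_\ep(s,y,z)=k(s,J_\ep(s,y,z),z)=\ep^{-1}(J_\ep(s,y,z)-y).
\]
Monotonicity in $y$ gives $|k_\ep|\le|k|$. For $h=k_\ep(s,y,z)$ and $h'=k_{\ep'}(s,y',z')$, (E1) at the points $y+\ep h$ and $y'+\ep'h'$ reads
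\begin{equation}\label{yos}
\<y-y',h-h'\>\le\frac\theta2|z-z'|^2-\<\ep h-\ep'h',h-h'\>.
\end{equation}
Taking $\ep'=\ep$, we see that $g_\ep=\mu y+k_\ep$ satisfies (E1), and that
\[
\ep|h-h'|^2\le\frac\theta2|z-z'|^2+|y-y'||h-h'|.
\]
So $g_\ep$ is Lipschitz in $(y,z)$, and $|g_\ep(s,0,0)|\le j$. By the existence theorem for Lipschitz generators with square integrable data (\cite{PP90}, and \cite[Section 4]{FT} in Hilbert spaces), the BSDE with data $(g_\ep,\xi)$ has a solution $(Y^\ep,Z^\ep)\in\m K^2$.

This pair is of type $(0,j)$. Lemma \ref{apriori}, with $\tau=t$ and arbitrary $B\in\m F_t$, shows that $|Y^\ep|_\infty\le R_j$. Therefore $|k_\ep(s,Y^\ep_s,Z^\ep_s)|\le M$, with $M$ independent of $\ep$, and along two such solutions the last term of \eqref{yos} is at most $2M^2(\ep+\ep')$. It\^o's formula for $e^{2\mu s}|Y_s^\ep-Y_s^{\ep'}|^2$, the inequality $\theta<1$ and the Burkholder--Davis--Gundy inequality now give
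\[
\|Y^\ep-Y^{\ep'}\|_{\infty,2}^2+\|Z^\ep-Z^{\ep'}\|_{2,2}^2\le CM^2(\ep+\ep').
\]
Let $(Y,Z)$ be the limit. Since $|J_\ep(s,Y^\ep_s,Z^\ep_s)-Y^\ep_s|\le\ep M$, the bounded processes $g_\ep(s,Y^\ep_s,Z^\ep_s)$ converge in measure to $g(s,Y_s,Z_s)$. Hence $(Y,Z)$ is a solution, and $Y$ is bounded.

\smallskip
\emph{Step 2.} In the general case choose $M_j$ with $(\P\otimes ds)(\kappa_{R_j+1}>M_j)\le1/j$, and let $B_j=\{\kappa_0\le j,\ \kappa_{R_j+1}\le M_j\}$. Then $(\P\otimes ds)(B_j^c)\to0$. Let $\pi_j$ be the projection onto the ball of radius $j$ of $L_2(\Xi,K)$, and set
\[
g^j(s,y,z)=\ind_{B_j}(s)\,g(s,y,\pi_jz),\qquad \xi^j=\xi\ind_{\{|\xi|\le j\}} .
\]
As $\pi_j$ is a contraction fixing $0$, $g^j$ satisfies (E1), (E3) and \eqref{growth} with the same $\gamma,f,\kappa$. By \eqref{growth}, $|g^j|\le M_j+\mu+j^2$ on $\{|y|\le R_j\}$, so Step 1 provides a solution $(Y^j,Z^j)$ for the data $(g^j,\xi^j)$. It is of type $(\gamma,f)$ and also of type $(0,\kappa_0)$. By Lemmas \ref{ui} and \ref{stab}(a), $(|Y^j|_\infty^p)$ is u.i. and $(|Z^j|_2)$ is bounded in probability.

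Let $i=i(j)>j$ be arbitrary. The pair $(Y^i-Y^j,Z^i-Z^j)$ is of type $(0,e^j)$, with $e^j_s=|(g^i-g^j)(s,Y^j_s,Z^j_s)|$. This process vanishes outside $N_j=B_i^c\cup B_j^c\cup\{|Z^j|>j\}$, and $\int_0^T\ind_{N_j}ds\to0$ in probability. On $\{|Y^j|_\infty\le R\}$, \eqref{growth} gives
\[
|e^j|_1\le2\int_0^T\ind_{N_j}(\kappa_{R+a}+\mu a)\,ds+\frac1a|Z^j|_2^2 .
\]
Letting first $j$, then $a$, then $R$ tend to infinity, we find that $|e^j|_1\to0$ in probability. By Lemma \ref{stab}(b), $(Y^j,Z^j)$ is Cauchy in $\m S^p\times\m M^0$. Let $(Y,Z)$ be its limit.

Along a subsequence we have, a.s., $|Y^j-Y|_\infty+|Z^j-Z|_2+|\ind_{B_j^c}|_1\to0$. For such $\omega$, the functions $g^j(s,Y^j_s,Z^j_s)$ converge to $g(s,Y_s,Z_s)$ in Lebesgue measure, and they are u.i. on $[0,T]$ by \eqref{growth}. The stochastic integrals converge uniformly in probability. So $(Y,Z)$ is a solution.
\end{proof}

\begin{proposition}\label{cont}
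Assume Hypothesis \ref{h1} and let $p>1+\theta$. For every $D=(X,\xi)\in\m X^p$, equation \eqref{bsde} has a unique solution $\Phi(D)=(Y,Z)$ in $\m S^p\times\m M^0$. It satisfies
\begin{equation}\label{size}
\|Y\|_{\infty,p}+\|Z\|_{2,p}\le C\big(1+\|\xi\|_p+\|X\|_{\infty,p(m+1)}^{m+1}\big),
\end{equation}
and $\Phi$ is continuous from $\m X^p$ to $\m K^p$.
\end{proposition}

\begin{proof}
Let $g(s,y,z)=\psi(s,X_s,y,z)$. Condition (E1) is \eqref{joint}, (E2) follows from (i) and (ii), and (E3) holds with $\gamma=0$ and $f_s=q(s)(1+|X_s|^{m+1})$. So Proposition \ref{exist} gives the solution and \eqref{size}. The argument for \eqref{growth} also provides functions $\hat q_R\in L^1(0,T)$ such that
\begin{equation}\label{dom}
|\psi(s,x,y,z)|\le\hat q_R(s)+|z|^2\qquad\text{for }|x|,|y|\le R .
\end{equation}

Let $D^j\to D$ in $\m X^p$, with solutions $(Y^j,Z^j)$. By Lemma \ref{ui}, $(|Y^j|_\infty^p+|Z^j|_2^p)$ is u.i. The pair $(Y^j-Y,Z^j-Z)$ is of type $(0,e^j)$, with
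\[
e^j_s=|\psi(s,X^j_s,Y_s,Z_s)-\psi(s,X_s,Y_s,Z_s)| .
\]
Along any subsequence for which $|X^j-X|_\infty\to0$ a.s., \eqref{dom} and dominated convergence in $s$ give $|e^j|_1\to0$ a.s. Hence $|e^j|_1\to0$ in probability. We conclude by Lemma \ref{stab}(b) and Vitali's theorem.
\end{proof}

\subsection{The derivative}

Given $D=(X,\xi)$, write $\Theta=(X,Y,Z)$. The linearized equation in the direction $\dot D=(\dot X,\dot\xi)$ is
\begin{equation}\label{lin}
\dot Y_t=\dot\xi+\int_t^T\nabla\psi(s,\Theta_s)(\dot X_s,\dot Y_s,\dot Z_s)\,ds-\int_t^T\dot Z_s\,dW_s .
\end{equation}
We call a set $\m D\subset\m X^p$ \emph{regular} if Hypothesis \ref{h2} holds, or if there are constants $C_0,d_0$ such that $|Z_s|\le C_0(1+|X|_\infty)^{d_0}$ a.e. for all $D\in\m D$. The second possibility will be used in Section \ref{sec-fb}. We put $\m Y^r=\m K^r$ if $b=0$, and $\m Y^r=\m S^r\times\m M^0$ if $b>0$.

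\begin{proposition}\label{key}
Assume Hypothesis \ref{h1}. Let $r=p/p_*>1+\theta$, let $\m D\subset\m X^p$ be regular, and let $D\in\m D$ and $\dot D\in\m X^p$.
\begin{description}
\item[(a)] Equation \eqref{lin} has a unique solution $\Psi(D)\dot D=(\dot Y,\dot Z)$ in $\m Y^r$, and
\begin{equation}\label{grad}
\|\dot Y\|_{\infty,r}\le C\|\dot\xi\|_p+C\|\dot X\|_{\infty,p(m+1)}\big(1+\|\xi\|_p+\|X\|_{\infty,p(m+1)}^{m+1}\big)^{n\vee2}.
\end{equation}
If $b=0$, the same bound holds for $\|\dot Z\|_{2,r}$.
\item[(b)] If $D^j\in\m D$, and $D^j\to D$ and $\dot D^j\to\dot D$ in $\m X^p$, then $\Psi(D^j)\dot D^j\to\Psi(D)\dot D$ in $\m Y^r$.
\item[(c)] If moreover $D^j=D+\ep_j\dot D^j$ with $0\ne\ep_j\to0$, then $\ep_j^{-1}(\Phi(D^j)-\Phi(D))\to\Psi(D)\dot D$ in $\m Y^r$.
\end{description}
When $\dot X=\dot X^j=0$, these statements hold for all $p>1+\theta$, with $p$ in place of $r$ and $\m K^p$ in place of $\m Y^r$.
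\end{proposition}

\begin{proof}
Set $\Sigma(s,v)=|\nabla_x\psi|+|\nabla_y\psi|+|\nabla_z\psi|^2$ and $\Pi=1+|X|_\infty^m+|Y|_\infty^n+|Z|_2^2$. By Proposition \ref{cont}, $D\mapsto\Pi$ is continuous from $\m X^p$ to $L^{p/(n\vee2)}$. Note also that
\begin{equation}\label{holder}
\frac1r=\frac1{p(m+1)}+\frac{n\vee2}p .
\end{equation}

(a) We apply Proposition \ref{exist} to $g(s,\dot y,\dot z)=\nabla\psi(s,\Theta_s)(\dot X_s,\dot y,\dot z)$. Condition (E1) is (iii) with $\dot x=0$. By regularity, (ii) and \eqref{dz}, $s\mapsto\Sigma(s,\Theta_s)$ is a.s. integrable, which gives (E2). By (iii), (E3) holds with $\gamma_s=b\,w(\Theta_s)|\dot X_s|$ and $f_s=\ell(s,\Theta_s)|\dot X_s|$. Thus $\eta\le|\dot\xi|+C|\dot X|_\infty\Pi$, and the claim follows from \eqref{holder} and \eqref{size}.

\smallskip
(b) and (c). We prove both at once. Let $(\dot Y^j,\dot Z^j)$ be the sequence whose convergence is claimed, and let $\Theta^j$ and $\Pi_j$ correspond to $D^j$. In both cases $\dot Y^j\in\m S^r$, $\dot Y^j_T=\dot\xi^j$, and the drift of the pair is $\m A^j_s(\dot X^j_s,\dot Y^j_s,\dot Z^j_s)$, where
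\[
\m A^j_s\dot v=\int\nabla\psi\big(s,\Theta_s+\alpha(\Theta^j_s-\Theta_s)\big)\dot v\,\nu(d\alpha).
\]
Here $\nu$ is the Dirac mass at $1$ in case (b) and the Lebesgue measure in case (c).

\emph{Uniform integrability.} By \eqref{mean} the pair $(\dot Y^j,\dot Z^j)$ is of type $(\gamma^j,f^j)$, with
\[
\gamma^j_s=b\big(w(\Theta_s)+w(\Theta^j_s)\big)|\dot X^j_s|,\qquad f^j_s=\big(\ell(s,\Theta_s)+\ell(s,\Theta^j_s)\big)|\dot X^j_s| .
\]
So $\eta_j\le|\dot\xi^j|+C|\dot X^j|_\infty(\Pi+\Pi_j)$, and by \eqref{holder} the right-hand side converges in $L^r$. Lemma \ref{ui} shows that $(|\dot Y^j|_\infty^r)$ is u.i., and so is $(|\dot Z^j|_2^r)$ if $b=0$.

\emph{Convergence in probability.} By \eqref{mean} with $\dot x=0$, the pair $(\dot Y^j-\dot Y,\dot Z^j-\dot Z)$ is of type $(0,e^j)$, with
\[
e^j_s=\big|\m A^j_s(\dot X^j_s,\dot Y_s,\dot Z_s)-\nabla\psi(s,\Theta_s)(\dot X_s,\dot Y_s,\dot Z_s)\big| .
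\]
By Proposition \ref{cont}, every subsequence has a further subsequence along which, a.s.,
\[
|X^j-X|_\infty+|Y^j-Y|_\infty+|\dot X^j-\dot X|_\infty\to0,\qquad\sum_j|Z^j-Z|_2<\infty .
\]
Fix such an $\omega$. Then $\Theta^j_s\to\Theta_s$ for a.e. $s$, and $e^j_s\to0$ for these $s$ by the joint continuity of $(v,\dot v)\mapsto\nabla\psi(s,v)\dot v$.

On the segments $[\Theta_s,\Theta^j_s]$ the first two coordinates are bounded uniformly in $s$ and $j$. The third is bounded by $|Z_s|+\sum_j|Z^j_s-Z_s|$, which belongs to $L^2(0,T)$. In the second case of regularity it is even bounded by a constant. In either case, using \eqref{dz}, $\Sigma(s,\cdot)$ is bounded on all these segments by a single function $\bar\Sigma\in L^1(0,T)$. Consequently
\[
e^j_s\le2\bar\Sigma(s)\Big(\sup_i|\dot X^i|_\infty+|\dot X|_\infty+|\dot Y|_\infty\Big)+2\bar\Sigma(s)^{1/2}|\dot Z_s|,
\]
where the supremum is taken along the subsequence. The right-hand side is integrable in $s$, so $|e^j|_1\to0$ for this $\omega$. It follows that the whole sequence $|e^j|_1$ tends to $0$ in probability.

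Lemma \ref{stab}(b) now gives convergence in $\m S^r\times\m M^0$. If $b=0$, Vitali's theorem gives convergence in $\m K^r$.

\smallskip
If $\dot X=\dot X^j=0$, then $\gamma,f,\gamma^j,f^j$ all vanish, $\eta=|\dot\xi|$ and $\eta_j=|\dot\xi^j|$. The same proof then works with the exponent $p$, whatever $b$ is.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Assume Hypotheses \ref{h1} and \ref{h2}, and let $p_*=\max(2,n)+\frac1{m+1}$.
\begin{description}
\item[(a)] If $p>1+\theta$, then $\Phi$ is continuous from $\m X^p$ to $\m K^p$, and for each $X$ the map $\Phi(X,\cdot)$ belongs to $\m G^1(L^p(\Omega;K),\m K^p)$.
\item[(b)] If $p>(1+\theta)p_*$ and $r=p/p_*$, then $(X,\xi)\mapsto Y$ belongs to $\m G^1(\m X^p,\m S^r)$, and $(X,\xi)\mapsto Z$ has directional derivatives in $\m M^0$. If $b=0$, then $\Phi\in\m G^1(\m X^p,\m K^r)$.
\end{description}
The derivative in the direction $(\dot X,\dot\xi)$ is the solution of \eqref{lin}, and in case (b) it satisfies \eqref{grad}.

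In particular, under the assumptions \eqref{old}, statement (a) holds for every $p>1$, and $\Phi\in\m G^1(\m X^p,\m K^{p/p_*})$ for every $p>p_*$.
\end{theorem}

\begin{proof}
Continuity is Proposition \ref{cont}. By Hypothesis \ref{h2} the whole space $\m X^p$ is regular. Part (c) of Proposition \ref{key}, with $\dot D^j=\dot D$, identifies the directional derivative as $\Psi(D)\dot D$. By part (a) it is linear and bounded in $\dot D$, and by part (b) it is continuous in $D$. The last assertion follows from Remark \ref{contains}, since $\theta$ can then be taken arbitrarily small.
\end{proof}

\subsection{Sharpness}

The next three examples concern the exponent $p/p_*$, the threshold $1+\theta$ and Hypothesis \ref{h2}. We make no claim about the endpoints $p=p_*$ and $p=1+\theta$.

\begin{example}[The exponent $p/p_*$]
Let $\Xi=H=K=\R$, $T=2$, $m,n\ge0$ and
\[
\psi(x,y,z)=\arctan\big(x\,k(y,z)\big),\qquad k(y,z)=(1+y^2)^{n/2}+z^2 .
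\]
Since $|\nabla k|/k$ is bounded, $\psi$ is Lipschitz in $(y,z)$. Also $|\nabla_x\psi|\le k$, so \eqref{old} holds. Let $p>1$, and let $\chi\ge1$ be $\m F_1$-measurable, in $L^p$ but in no $L^{p'}$ with $p'>p$. Take
\[
X=0,\qquad\xi=\chi\,(W_2-W_1),\qquad\dot X_s=(s-1)^+\chi^{1/(m+1)} .
\]
Then $Y_s=\chi\,(W_s-W_1)$ and $Z_s=\chi$ for $s>1$. For $\ep>0$ and $(Y^\ep,Z^\ep)=\Phi(\ep\dot X,\xi)$,
\[
\frac{Y^\ep_t-Y_t}\ep=\E\Big[\int_t^2\frac1\ep\arctan\big(\ep\dot X_sk(Y^\ep_s,Z^\ep_s)\big)\,ds\,\Big|\,\m F_t\Big].
\]
The integrand is nonnegative and converges in measure to $\dot X_sk(Y_s,Z_s)$. Moreover
\[
\E\Big[\int_1^2\dot X_sk(Y_s,Z_s)\,ds\,\Big|\,\m F_1\Big]\ge\delta\chi^{p_*}
\]
for some $\delta>0$. By Fatou's lemma at $t=1$, the difference quotients are unbounded in $\m S^{r'}$ for every $r'>p/p_*$. If $p<p_*$, Fatou's lemma at $t=0$ gives $(Y^\ep_0-Y_0)/\ep\to+\infty$.
\end{example}

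\begin{example}[The threshold $1+\theta$]
Take $\Xi=\R$, $T=1$ and the generator $\psi_0$ of Example \ref{ex}(b). Let $1<p<1+\theta$ and $\frac1{1+\theta}<\delta<\frac1p$, so that $\xi=-\exp(\delta W_1^2/2)\in L^p$. Suppose that there is a solution with $Y\in\m S^p$. For $\beta>0$ put $a=\beta^2/(2\theta)$ and $\Lambda_s=\exp(\beta W_s-(a+\beta^2/2)s)$. By the definition of $\psi_0$, the process $\Lambda_sY_s+l_0(\beta,a)\int_0^s\Lambda_\tau\,d\tau$ is a local submartingale, and its supremum is integrable. Hence
\[
Y_0\le\frac{l_0(\beta,a)}a+\E[\Lambda_1\xi]=\frac{l_0(\beta,a)}a-\frac1{\sqrt{1-\delta}}\exp\Big(\frac{\beta^2}2\Big(\frac1{1-\delta}-\frac{1+\theta}\theta\Big)\Big).
\]
As $\beta\to\infty$ the first term is $O(\log\beta)$, so the right-hand side tends to $-\infty$. Thus there is no such solution.
\end{example}

\begin{example}[The quadratic bound]
Let $\rho:\R\to[1,\infty)$ be any $C^1$ function such that $\rho'/\rho$ is bounded and $\rho(z)/(1+z^2)$ is unbounded, for instance $\rho(z)=(1+z^2)\log(e+z^2)$. Let $\sigma$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Take $\Xi=\R$, $K=\R^2$ and
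\[
\psi(y,z)=\big(0,\,-\sigma(y_2\,\rho(z_1))\big).
\]
This generator is bounded, $C^1$, monotone in $y$ and Lipschitz in $z$, so Hypothesis \ref{h1} holds. Moreover $|\nabla_y\psi|\le\rho(z_1)\sup\sigma'$.

Choose real numbers $a_j$ with $\sum_j(1+a_j^2)/\rho(a_j)\le T$, and disjoint intervals $I_j\subset[0,T]$ of lengths $\delta_j=1/\rho(a_j)$. Then $\zeta=\sum_ja_j\ind_{I_j}$ belongs to $L^2(0,T)$. For the Gaussian terminal value $(\int_0^T\zeta\,dW,\ep)$, the solution is $Y_t=(\int_0^t\zeta\,dW,\,y^\ep(t))$, $Z=(\zeta,0)$, where
\[
y^\ep(t)=\ep-\int_t^T\sigma\big(y^\ep(s)\rho(\zeta_s)\big)\,ds .
\]
If $\ep\le0$, then $y^\ep(0)=\ep$. If $\ep=2\delta_j$, then $y^\ep(0)\le\ep/2$. Indeed, otherwise the nondecreasing function $y^\ep$ would exceed $\delta_j$ everywhere, the integrand would equal $1$ on $I_j$, and we would get $y^\ep(0)\le\ep-\delta_j=\ep/2$. Since $\delta_j\to0$, $Y_0$ is not differentiable at $\ep=0$.
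\end{example}

\section{The forward-backward system}\label{sec-fb}

\subsection{The forward equation}

Our assumptions on \eqref{sde} are those of \cite{FT,BC}.

\begin{hypothesis}\label{h3}
The operator $A$ generates a strongly continuous semigroup on $H$. The maps $F:[0,T]\times H\to H$ and $G:[0,T]\times H\to L(\Xi,H)$ are such that $F$ and $Ge$, $e\in\Xi$, are measurable. There are $L>0$ and $\gamma_0\in[0,1/2)$ such that, for all $s>0$ and all $t,x$:
\begin{description}
\item[(i)] $F(t,\cdot)\in\m G^1(H,H)$ and $e^{sA}G(t,\cdot)\in\m G^1(H,L_2(\Xi,H))$, with Lipschitz constants $L$ and $Ls^{-\gamma_0}$ respectively;
\item[(ii)] $|F(t,x)|+|G(t,x)|_{L(\Xi,H)}+s^{\gamma_0}|e^{sA}G(t,x)|_{L_2(\Xi,H)}\le L(1+|x|)$.
\end{description}
\end{hypothesis}

We use the following results of Fuhrman and Tessitore \cite[Section 3 and Lemma 6.3]{FT}.

\begin{proposition}\label{fwd}
Under Hypothesis \ref{h3}, equation \eqref{sde} has a unique mild solution $X^{t,x}$, which we extend by $X^{t,x}_s=x$ for $s<t$.
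\begin{description}
\item[(a)] For every $p\ge1$, the map $(t,x)\mapsto X^{t,x}$ belongs to $\m G^{0,1}([0,T]\times H,\m S^p(H))$. Moreover $\|X^{t,x}\|_{\infty,p}\le C_p(1+|x|)$ and $\|\nabla_xX^{t,x}h\|_{\infty,p}\le C_p|h|$.
\item[(b)] Let $f\in\m G^{0,1}([0,T]\times H,\R)$ have a gradient of polynomial growth, and let $e\in\Xi$ and $s<T$. The joint quadratic variation of $f(\cdot,X^{t,x})$ and $We$ on $[t,s]$ is $\int_t^s\nabla_xf(\tau,X^{t,x}_\tau)G(\tau,X^{t,x}_\tau)e\,d\tau$.
\end{description}
\end{proposition}

For large $p$, the contraction argument that constructs $X^{t,x}$ also allows an $\m F_t$-measurable initial value in $L^p$, and the solution is a Lipschitz function of that value.

\subsection{The backward equation}

\begin{hypothesis}\label{h4}
$\phi\in\m G^1(H,K)$ and $|\nabla\phi(x)|\le L(1+|x|^m)$.
\end{hypothesis}

Put $D(t,x)=(X^{t,x},\phi(X^{t,x}_T))$ and $(Y^{t,x},Z^{t,x})=\Phi(D(t,x))$. From now on $C$ may also depend on the constants of Hypotheses \ref{h3} and \ref{h4} and on the semigroup.

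\begin{theorem}\label{fb}
Assume Hypotheses \ref{h1}, \ref{h3} and \ref{h4}. Assume also that either $\dim K<\infty$ or Hypothesis \ref{h2} holds. Then, for every $r>1$, the map $(t,x)\mapsto Y^{t,x}$ belongs to $\m G^{0,1}([0,T]\times H,\m S^r)$. If $b=0$, the map $(t,x)\mapsto Z^{t,x}$ belongs to $\m G^{0,1}([0,T]\times H,\m M^r)$. The derivative in the direction $h$ solves \eqref{lin} with $\dot D=\nabla_xD(t,x)h$.

The function $u(t,x)=Y^{t,x}_t$ is deterministic and belongs to $\m G^{0,1}([0,T]\times H,K)$. With $d=(m+1)(n\vee2)$,
\begin{gather}
|\nabla_xu(t,x)|\le C(1+|x|)^d,\label{du}\\
Y^{t,x}_s=u(s,X^{t,x}_s),\qquad Z^{t,x}_s=\nabla_xu(s,X^{t,x}_s)\,G(s,X^{t,x}_s)\quad\text{a.e. on }\Omega\times[t,T].\label{rep}
\end{gather}
\end{theorem}

\begin{proof}
It suffices to consider large $r$, and we set $p=rp_*$. By Vitali's theorem, $\chi\mapsto\phi(\chi)$ is $\m G^1$ from $L^{p(m+1)}$ to $L^p$. Hence $D\in\m G^{0,1}([0,T]\times H,\m X^p)$.

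\emph{Step 1: the Markov property.} For $s\le t$, the equation on $[s,T]$ can be solved in the filtration generated by the increments of $W$ after $s$. By uniqueness, $Y^{t,x}_s$ is deterministic. So $Y^{t,x}$ has zero bracket with $W$ on $[0,t]$, that is, $Z^{t,x}=0$ there. Since $u(t,x)=\E[Y^{t,x}_t]$, Proposition \ref{cont} shows that $u$ is continuous.

For $s\ge t$, approximate $X^{t,x}_s$ in $L^{p(m+1)}$ by simple $\m F_s$-measurable variables $\chi^j$. Pasting together the solutions issued at time $s$ from the values of $\chi^j$, we obtain the solution issued from $\chi^j$, and its backward component at time $s$ is $u(s,\chi^j)$. By Proposition \ref{cont} on $[s,T]$, this converges to $Y^{t,x}_s$. This proves the first identity in \eqref{rep}, for all $s\in[t,T]$ by continuity.

\emph{Step 2: the regular case.} Suppose that $\m D=\{D(t,x):t\le T,\ x\in H\}$ is regular, as it is under Hypothesis \ref{h2}. Proposition \ref{key}(c), with $D^j=D(t,x+\ep_jh)$, gives the directional derivatives. Proposition \ref{key}(b), with $D^j=D(t_j,x_j)$ and $\dot D^j=\nabla_xD(t_j,x_j)h$, gives their continuity in $(t,x)$. The regularity of $u(t,x)=\E[Y^{t,x}_t]$ follows, and \eqref{grad} gives \eqref{du}. For $k\in K$ and $e\in\Xi$, we compute the bracket of $\<Y^{t,x},k\>$ with $We$ from the BSDE and from Proposition \ref{fwd}(b). Comparing the results gives the second identity in \eqref{rep}.

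\emph{Step 3: $\m D$ is regular when $\dim K<\infty$.} Let
\[
\sigma_j(z)=\frac z{(1+|z|^2/j^2)^{1/2}},\qquad\psi^j(s,x,y,z)=\psi(s,x,y,\sigma_j(z)).
\]
We have $|\sigma_j(z)|\le|z|\wedge j$ and $|\nabla\sigma_j|\le1$. So $\psi^j$ satisfies Hypothesis \ref{h1} with the same constants as $\psi$, and it satisfies Hypothesis \ref{h2} by (ii). Let $(Y^j,Z^j)$ be the corresponding solution for the data $D(t,x)$. The constant in \eqref{du} does not depend on $q_R$ or $c_R$, hence not on $j$. Steps 1 and 2 therefore give
\[
|Z^j_s|\le C\sqrt{\dim K}\,(1+|X^{t,x}_s|)^{d+1}\qquad\text{a.e. on }\Omega\times[0,T].
\]
By Lemma \ref{ui}, $(|Y^j|^p_\infty)$ is u.i. The pair $(Y^j-Y^{t,x},Z^j-Z^{t,x})$ is of type $(0,e^j)$, with $e^j_s=|(\psi^j-\psi)(s,X^{t,x}_s,Y^{t,x}_s,Z^{t,x}_s)|$, and $|e^j|_1\to0$ a.s. by \eqref{dom}. By Lemma \ref{stab}(b), $Z^j\to Z^{t,x}$ in $\m M^0$. So $Z^{t,x}$ obeys the same bound, $\m D$ is regular, and Step 2 applies.
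\end{proof}

\section{Application to nonlinear PDEs}\label{sec-pde}

In this section $K=\R$, so Hypothesis \ref{h2} is not needed.

\subsection{The nonlinear Kolmogorov equation}

Let $P_{t,s}[f](x)=\E[f(X^{t,x}_s)]$. The formal generator of this family is
\[
\m L_tf=\tfrac12\operatorname{Trace}(GG^*\nabla^2f)+\<Ax+F,\nabla f\>.
\]
For a function $u$ we write $\psi_u(s,x)=\psi(s,x,u(s,x),\nabla_xu(s,x)G(s,x))$.

\begin{definition}
A \emph{mild solution} of \eqref{pde} is a function $u\in\m G^{0,1}([0,T]\times H,\R)$, whose gradient has polynomial growth in $x$ uniformly in $t$, such that for all $(t,x)$ we have $\int_t^TP_{t,s}[|\psi_u(s,\cdot)|](x)\,ds<\infty$ and
\begin{equation}\label{mild}
u(t,x)=P_{t,T}[\phi](x)+\int_t^TP_{t,s}[\psi_u(s,\cdot)](x)\,ds .
\end{equation}
\end{definition}

This is the notion used in \cite{FT,BC}, where the integrability of $\psi_u$ is automatic. Here it must be proved, since $u$ is unbounded and $\psi$ may grow arbitrarily fast in $y$.

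\begin{theorem}\label{kolm}
Assume Hypotheses \ref{h1}, \ref{h3} and \ref{h4}. Assume also that, for some $q_0\in L^1(0,T)$ and $d_1\ge0$,
\begin{equation}\label{slice}
|\psi(s,x,0,z)|\le q_0(s)(1+|x|+|z|)^{d_1}.
\end{equation}
Then $u(t,x)=Y^{t,x}_t$ is the unique mild solution of \eqref{pde}.
\end{theorem}

Condition \eqref{slice} follows from Hypothesis \ref{h1} when $\psi$ is Lipschitz in $z$, and it holds in Example \ref{ex}.

\begin{proof}
We omit the superscripts $t,x$.

\emph{(a) Existence.} Theorem \ref{fb} gives the required regularity. By monotonicity in $y$,
\[
\psi(s,X_s,Y_s,Z_s)=\psi(s,X_s,0,Z_s)+\mu Y_s-\sgn(Y_s)\Delta_s,
\]
where $\Delta_s\ge0$ and $\Delta_s=0$ when $Y_s=0$. Since $Z\in\m M^2$, Tanaka's formula yields
\[
\E\int_t^T\Delta_s\,ds\le\E|\phi(X_T)|+\E\int_t^T\big(|\psi(s,X_s,0,Z_s)|+\mu|Y_s|\big)\,ds .
\]
The right-hand side is finite by \eqref{slice}, \eqref{du} and \eqref{rep}. So $\psi_u(s,X_s)=\psi(s,X_s,Y_s,Z_s)$ is integrable on $\Omega\times[t,T]$, and taking expectations in the BSDE gives \eqref{mild}.

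\emph{(b) Uniqueness.} We follow the argument of \cite{FT}. Let $\tilde u$ be a mild solution. By \eqref{mild} and the Markov property of $X$,
\[
\tilde u(s,X_s)+\int_t^s\psi_{\tilde u}(\tau,X_\tau)\,d\tau=\E\Big[\phi(X_T)+\int_t^T\psi_{\tilde u}(\tau,X_\tau)\,d\tau\,\Big|\,\m F_s\Big].
\]
This martingale can be represented as $\tilde u(t,x)+\int_t^s\tilde Z_\tau\,dW_\tau$ with $\tilde Z\in\m M^0$. Proposition \ref{fwd}(b) shows that $\tilde Z_s=\nabla_x\tilde u(s,X_s)G(s,X_s)$ a.e. Hence $(\tilde u(\cdot,X),\tilde Z)$ solves \eqref{bsde} on $[t,T]$. Its first component is in $\m S^2$, because $\tilde u$ has polynomial growth. By Proposition \ref{cont}, $\tilde u(t,x)=Y_t=u(t,x)$.
\end{proof}

\subsection{Application to optimal control}

Let $\m U$ be a measurable space. We are given measurable functions on $[0,T]\times H\times\m U$: a drift $\beta$ with values in $\Xi$, a real discount rate $\lambda$ and a real running cost $l$.

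\begin{hypothesis}\label{h5}
We have $\lambda+|\beta|^2/(2\theta)\le\mu$, and the Hamiltonian
\begin{equation}\label{ham}
\psi(s,x,y,z)=\inf_{\alpha\in\m U}\{l(s,x,\alpha)+\<z,\beta(s,x,\alpha)\>+\lambda(s,x,\alpha)y\}
\end{equation}
is finite, Borel, and satisfies Hypothesis \ref{h1}.
\end{hypothesis}

This holds, for instance, with $\m U=\m U_0$, $\lambda=-a$ and $l=l_0$ as in Example \ref{ex}(b), where both the drift and the discount are unbounded.

Fix $(t,x)$ and write $X=X^{t,x}$. A control is a $\m U$-valued process $\alpha$, predictable for a filtration in which $W$ is a Wiener process. We write $\beta_s=\beta(s,X_s,\alpha_s)$, and similarly $\lambda_s$ and $l_s$. The control is \emph{admissible} if $\int_t^T(|\beta_s|^2+|\lambda_s|+|l_s|)\,ds<\infty$ a.s. Its cost is
\begin{gather*}
J(t,x,\alpha)=\E\Big[\int_t^T\Lambda_sl_s\,ds+\Lambda_T\phi(X_T)\Big],\\
\Lambda_s=\exp\Big(\int_t^s\<\beta_\tau,dW_\tau\>+\int_t^s\big(\lambda_\tau-\tfrac12|\beta_\tau|^2\big)d\tau\Big).
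\end{gather*}
Whenever Girsanov's theorem applies, in particular when $\beta$ is bounded, this is the discounted cost in the weak formulation of the state equation $dX=(AX+F+G\beta)\,ds+G\,dW$, as in \cite{BC}.

\begin{theorem}
Assume Hypotheses \ref{h3}, \ref{h4} and \ref{h5}, and let $u$ be the function of Theorem \ref{fb}. For every admissible control, $J(t,x,\alpha)$ is well defined in $(-\infty,\infty]$ and $J(t,x,\alpha)\ge u(t,x)$. Equality holds if and only if, a.e., $\alpha_s$ attains the infimum \eqref{ham} at $(s,\Theta_s)$, where
\[
\Theta_s=\big(X_s,\ u(s,X_s),\ \nabla_xu(s,X_s)G(s,X_s)\big).
\]
If the infimum is attained at a measurable function $\Gamma(s,x,y,z)$, then the feedback $\alpha_s=\Gamma(s,\Theta_s)$ is admissible and optimal.
\end{theorem}

\begin{proof}
Since $\theta<1$, we have $2\lambda+|\beta|^2\le2\mu$. So $\Lambda^2$ is at most $e^{2\mu T}$ times the stochastic exponential of $2\int\<\beta,dW\>$, and $\E[\Lambda_\tau^2]\le e^{2\mu T}$ for all stopping times $\tau$ with values in $[t,T]$. As $l\ge\psi(s,x,0,0)\ge-q(s)(1+|x|^{m+1})$, the variables $\int_t^T\Lambda_sl_s^-ds$ and $\Lambda_T\phi(X_T)$ are integrable. Thus $J$ is well defined.

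By \eqref{rep}, $\Theta=(X,Y^{t,x},Z^{t,x})$. Put $\Delta_s=l_s+\<Z_s,\beta_s\>+\lambda_sY_s-\psi(s,\Theta_s)\ge0$. By It\^o's formula,
\[
\Lambda_sY_s+\int_t^s\Lambda_\tau(l_\tau-\Delta_\tau)\,d\tau
\]
is a local martingale starting from $u(t,x)$. Since $Y\in\m S^4$, the variables $\Lambda_\tau Y_\tau$ are bounded in $L^{4/3}$ as $\tau$ runs over stopping times. Localization and monotone convergence then give
\[
J(t,x,\alpha)=u(t,x)+\E\int_t^T\Lambda_s\Delta_s\,ds,
\]
which proves the inequality and the case of equality.

It remains to check that the feedback is admissible. At a minimizer, the affine function of $(y,z)$ in \eqref{ham} touches $\psi$ from above. Therefore
\[
\lambda_s=\nabla_y\psi(s,\Theta_s),\qquad\beta_s=\nabla_z\psi(s,\Theta_s),\qquad l_s=\psi(s,\Theta_s)-\lambda_sY_s-\<Z_s,\beta_s\>.
\]
The paths of $\Theta$ are bounded, so admissibility follows from Hypothesis \ref{h1}(ii), \eqref{dz} and \eqref{dom}.
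\end{proof}

\end{document}
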